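# Universal triviality bounds for two-loop renormalized Higgs sectors

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytic upper bounds on the quartic couplings of a scalar sector which remains stable and perturbative up to a high scale. We prove that, at two loops, no potential that is bounded from below runs more slowly than the $O(n)$ symmetric one with the same number $n\ge4$ of real fields. The running is measured by the largest scattering amplitude $s$ among positive semidefinite two-particle states, which fixes the largest $S$-matrix eigenvalue up to a factor smaller than 2. The resulting bound on $s$ is optimal for every $n$ and every cut-off, and it stays finite for $n\to\infty$. We extend the inequality to the complete two-loop equations of any gauge-Yukawa theory. For the most general potential of the Two-Higgs-Doublet model, with a top Yukawa coupling corresponding to $\tan\beta\ge2$, stability up to the Planck scale requires $s(m_Z)\le2.4$ and a quartic coupling of at most $0.8$ in every field direction. With up to ten doublets and arbitrarily many singlets we obtain $s(m_Z)\le3.4$, provided the gauge and top couplings stay in a specified range.

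## I. Introduction

An extended Higgs sector can cure the metastability of the Standard Model (SM) vacuum, but its quartic couplings grow with energy. If the model is to hold up to the Planck scale $\mu_{\rm Pl}=10^{19}$ GeV, they must be small at the electroweak scale. For one doublet this is the classical triviality bound [1].

For the $CP$ conserving Two-Higgs-Doublet model (2HDM) with a softly broken $Z_2$ symmetry, Chowdhury and Eberhardt [2] quantified this effect with next-to-leading order (NLO) renormalization group equations (RGE). Their fits gave $|\lambda_i|\lesssim1$ and $S$-matrix eigenvalues of at most $2.5$ in magnitude. The general 2HDM was scanned at one loop, with an estimate of two-loop effects, in [3]. Alignment and mass splittings were studied in [4,5], and other scalar sectors and symmetries in [6]. These results are numerical and specific to one model. A general potential has about $n^4/24$ couplings, so a scan cannot tell whether more fields or less symmetry allow for much larger amplitudes.

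The closest analytic results concern one-loop fixed points in $4-\epsilon$ dimensions. Brézin, Le Guillou and Zinn-Justin [7] showed that the $O(n)$ model maximizes the trace $\lambda_{iijj}$ among isotropic fixed points. Rychkov and Stergiou [8] bounded the norm of the coupling tensor, and the bounds were refined and freed from isotropy in [9]. These works exploit the positivity of the one-loop $\beta$ function, and so do we. We also borrow the idea of following an extremal direction along a flow from Hamilton's maximum principle [10].

In this article we go beyond these results in two respects. First, we find the optimal two-loop bound for arbitrary potentials along the whole flow, although the two-loop terms have the unfavourable sign. Second, we include all gauge and Yukawa terms at NLO and turn the bound into explicit numbers for models with several doublets.

We define the model in Section II and the constraints in Section III. Section IV treats the $O(n)$ benchmark, the bounds without and with gauge and Yukawa couplings, and the physical parameters. We comment on the hierarchy problem in Section V and conclude in Section VI. The RGE for $N$ doublets are given in the Appendix.

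## II. Model

We consider $n\ge4$ real scalars with the quartic potential

$$V=\tfrac1{4!}\lambda_{ijkl}\,\phi_i\phi_j\phi_k\phi_l ,$$

where $\lambda$ is totally symmetric. Quadratic and cubic terms may be present, since they do not enter the $\overline{\rm MS}$ running of $\lambda$.

Two-particle states are real symmetric matrices, with $X\cdot Y={\rm tr}XY$ and $\|X\|^2=X\cdot X$. The high-energy tree-level $s$-wave amplitude [11] is $-S/16\pi$, where

$$(SX)_{ij}=\tfrac12\lambda_{ijkl}X_{kl}.$$

For one doublet with $V=\frac12\lambda(\Phi^\dagger\Phi)^2$ the eigenvalues are $3\lambda$ and $\lambda$. This is the normalization of [2], and we also use the 2HDM couplings $\lambda_{1,\dots,5}$ defined there. The general 2HDM has complex $\lambda_5$ and two further complex couplings $\lambda_{6,7}$.

Our central quantity is

$$s=\max\{X\cdot SX:\ X\succeq0,\ \|X\|=1\}. \tag{1}$$

In the $Z_2$ symmetric 2HDM with $2\lambda_3+\lambda_4\ge0$, for instance, $s$ is at least as large as the familiar eigenvalue $\frac32(\lambda_1+\lambda_2)+[\frac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2]^{1/2}$.

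## III. Constraints and set-up

As in [2], we call a model stable up to $\mu_{\rm st}$ if two conditions hold at all scales up to $\mu_{\rm st}$. The potential satisfies $V\ge0$, and all eigenvalues $e$ of $S$ satisfy $|e|\le e_{\max}$. Unless stated otherwise, $e_{\max}=2\pi$. All fields are active over the whole range, and all our statements refer to solutions of the two-loop RGE. We write

$$\kappa=\frac1{16\pi^2},\qquad t=\ln\frac{\mu}{m_Z},\qquad \tau=\kappa t,\qquad 0.2484<\tau_{\rm Pl}<0.2485 .$$

For $X\succeq0$, Wick's theorem gives

$$X\cdot SX=4\langle V\rangle_X , \tag{2}$$

where the average is over Gaussian fields with covariance $X$. Pointwise inequalities between quartic potentials therefore carry over to these amplitudes.

**The spectrum.** If $V\ge0$, every eigenvalue of $S$ obeys

$$-s\le e\le\frac{2n+4}{n+4}\,s . \tag{3}$$

To see this, split a unit eigenvector into its positive and negative parts, $X=X_+-X_-$, and let $s_{\pm\pm}=X_\pm\cdot SX_\pm$ and $s_{+-}=X_+\cdot SX_-$. By (1) and (2), $0\le s_{++}+s_{--}\le s$. Since $X_++X_-$ is positive semidefinite with unit norm,

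$$e=2(s_{++}+s_{--})-(X_++X_-)\cdot S(X_++X_-)\ge-s .$$

For the upper bound, let $m_\pm$ be the ranks of $X_\pm$. Take independent vectors $\xi_\pm$, uniformly distributed on the spheres of radius $\sqrt{m_\pm}$ in the ranges of $X_\pm$. Their fourth moments are the Gaussian ones times $r_\pm=m_\pm/(m_\pm+2)$. Averaging $V(c_+X_+^{1/2}\xi_++c_-X_-^{1/2}\xi_-)\ge0$ gives

$$r_+s_{++}c_+^4+2s_{+-}c_+^2c_-^2+r_-s_{--}c_-^4\ge0$$

for all $c_\pm$, so $s_{+-}\ge-\sqrt{r_+r_-s_{++}s_{--}}$. As $m_++m_-\le n$, concavity gives $\sqrt{r_+r_-}\le n/(n+4)$. Inserting this into $e=s_{++}+s_{--}-2s_{+-}$ proves (3).

**The running of $s$.** The function $s(t)$ is locally Lipschitz. Let $X$ be a maximizer in (1) at some $t$. Then $s(t')-X\cdot S(t')X$ is non-negative and vanishes at $t'=t$. Hence, for almost all $t$,

$$\frac{ds}{dt}=X\cdot\frac{dS}{dt}X . \tag{4}$$

Differential inequalities below hold in this sense, which suffices for comparison with ordinary differential equations.

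## IV. Renormalization at next-to-leading order

Let $\Lambda_{ijkl}=\kappa\lambda_{ijkl}$. As an operator on symmetric matrices, $\Lambda=S/8\pi^2$, and we set $a=s/8\pi^2$. Without gauge and Yukawa couplings the two-loop RGE [12] are $d\Lambda/dt=\beta(\Lambda)$, with

$$
\begin{aligned}
\beta_{ijkl}={}&(\Lambda_{ijmn}\Lambda_{mnkl}+2\text{ terms})-(\Lambda_{ijmn}\Lambda_{kmpq}\Lambda_{lnpq}+5\text{ terms})\\
&+\tfrac1{12}(\Gamma_{im}\Lambda_{mjkl}+3\text{ terms}),\qquad \Gamma_{ij}=\Lambda_{ipqr}\Lambda_{jpqr}.
\end{aligned}\tag{5}
$$

The additional terms symmetrize each bracket in $i,j,k,l$.

### A. A benchmark model

For $V=\frac18\lambda(\phi^2)^2$, the operator $\Lambda$ has the eigenvalue $a=(n+2)\kappa\lambda$ on the unit matrix. On the $d$ traceless matrices it has the eigenvalue $x_0$, where

$$x_0=\frac{2a}{n+2},\qquad d=\frac{(n+2)(n-1)}2 .$$

The RGE reduce to

$$\frac{da}{dt}=b_1a^2-b_2a^3,\qquad b_1=\frac{n+8}{n+2},\qquad b_2=\frac{9n+42}{(n+2)^2}. \tag{6}$$

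### B. Bounds without gauge and Yukawa couplings

**Bound 1.** *Let $n\ge4$, $V\ge0$, and $|e|\le4\pi$ for all eigenvalues of $S$. Then every maximizer $X$ in (1) satisfies*

$$X\cdot\beta(\Lambda)X\ \ge\ b_1a^2-b_2a^3 . \tag{7}$$

By (4), a model which starts above an $O(n)$ trajectory stays above it. For any $e_{\max}\le4\pi$, stability up to $\mu_{\rm st}$ therefore implies

$$s(\mu)\le s_{O(n)}(\mu), \tag{8}$$

where $s_{O(n)}$ solves (6) with $s_{O(n)}(\mu_{\rm st})=e_{\max}$. This trajectory is itself stable up to $\mu_{\rm st}$, so (8) is optimal.

In the allowed range $b_1-b_2a\ge1$. Independently of the number of fields we thus have

$$s(\mu)\le\frac{8\pi^2}{\ln(\mu_{\rm st}/\mu)+8\pi^2/e_{\max}}, \tag{9}$$

with equality approached for $n\to\infty$. For $\mu_{\rm st}=\mu_{\rm Pl}$, (3) and (9) confine all eigenvalues at $m_Z$ to $[-1.53,3.05]$. For $n=8$, (8) gives $[-1.07,1.78]$.

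We prove (7) in four steps. By (3) and the assumptions, $0\le a<0.16$ and the spectrum of $\Lambda$ lies in $[-a,0.16]$.

**Step 1: contraction with the maximizer.** Define $Z=aX-\Lambda X$ and $z=\|Z\|$. Varying $X$ by a positive semidefinite matrix shows that $Z\succeq0$. Since $Z\cdot X=0$, it follows that

$$ZX=0,\qquad \|\Lambda X\|^2=a^2+z^2 .$$

We use two operators on symmetric matrices,

$$\mathcal XY=\tfrac12(XY+YX),\qquad \mathcal GY=X^{1/2}YX^{1/2},$$

and write Tr for the trace of such operators. In an eigenbasis of $X$ both are diagonal, with the arithmetic and the geometric means of pairs of eigenvalues as entries. Hence $\mathcal X\succeq\mathcal G\succeq0$. The total symmetry of $\Lambda$ gives

$${\rm Tr}\,\mathcal G^2\Lambda=a,\qquad T\equiv X_{ij}X_{kl}\Lambda_{ikmn}\Lambda_{jlmn}={\rm Tr}\,\mathcal G^2\Lambda^2={\rm Tr}\,\mathcal X\Lambda\mathcal X\Lambda . \tag{10}$$

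Let $x_\alpha$ be the eigenvalues of $\Lambda$. Using the matrix elements of $\mathcal X$ in the corresponding orthonormal basis, define

$$\langle w(x,x')\rangle=\sum_{\alpha,\beta}\mathcal X_{\alpha\beta}^2\,w(x_\alpha,x_\beta).$$

Then $T=\langle xx'\rangle$. The terms of (5) contribute to $X\cdot\beta X$ as follows.

- The one-loop terms give $a^2+z^2+2T$.
- Let $(A_{pq})_{ij}=\Lambda_{ijpq}$. The two terms of the second bracket with $ij$ or $kl$ on the first vertex give
$$-2\sum_{p,q}{\rm tr}[(aX-Z)A_{pq}XA_{pq}]\ge-2aT,$$
because $Z$ and $A_{pq}XA_{pq}$ are positive semidefinite.
- The other four terms of that bracket give $-4{\rm Tr}\,\mathcal X\Lambda\mathcal X\Lambda^2=-2\langle xx'(x+x')\rangle$.
- The last bracket gives $\frac a3{\rm tr}\,\Gamma X^2$, because $ZX=0$. The map $Y\mapsto\frac12(X^2Y+YX^2)$ equals $2\mathcal X^2-\mathcal G^2$, so
$${\rm tr}\,\Gamma X^2={\rm Tr}(2\mathcal X^2-\mathcal G^2)\Lambda^2=T+\langle(x-x')^2\rangle .$$

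With $k=2-4a\ge1.36$, the sum is

$$X\cdot\beta X\ge a^2+z^2+\tfrac73aT+\Big\langle xx'(k-2x-2x')+\tfrac a3(x-x')^2\Big\rangle . \tag{11}$$

**Step 2: completing a square.** Put $g(x)=\sqrt{k-4x}$ and $f(x)=xg(x)$. The kernel in (11) equals

$$f(x)f(x')+(x-x')^2\left[\frac a3+\frac{8xx'}{(g(x)+g(x'))^2}\right].$$

The square bracket is non-negative if $xx'\ge0$. If $x'<0<x$, then $|xx'|\le0.16a$ and $g(x)+g(x')\ge\sqrt{0.72}+\sqrt{1.36}>2$. The second term in the bracket is then at most $0.32a$ in magnitude, so the bracket is again non-negative. With $F=f(\Lambda)$ we obtain

$$X\cdot\beta X\ge a^2+z^2+\tfrac73aT+{\rm Tr}\,\mathcal XF\mathcal XF . \tag{12}$$

It is the wave function renormalization which compensates the negative part of the kernel here.

**Step 3: comparison with the benchmark.** Let $f$ now be any smooth function on $[-0.16,0.16]$ with $f(0)=0$, $f(x_0)\ge0$, $f(a)\ge0$ and $f''\ge-2\delta$ for some $\delta\ge0$. We claim that

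$${\rm Tr}\,\mathcal XF\mathcal XF\ge\frac{d\,f(x_0)^2+f(a)^2}{n}-2\delta\left[f(x_0)(T-T_0)+\frac{f(a)}nz^2\right], \tag{13}$$

where $T_0=(d\,x_0^2+a^2)/n=3a^2/(n+2)$.

Let $\mathbb 1$ be the $n\times n$ unit matrix, and set

$$W=A+B\,|\mathbb 1\rangle\langle\mathbb 1|,\qquad A=f(x_0),\qquad B=\frac{f(a)-A}n .$$

This is the value which $F$ takes in the $O(n)$ model. From $\mathcal X\succeq\mathcal G\succeq0$ and ${\rm Tr}[\mathcal G(F-W)]^2\ge0$ we get

$${\rm Tr}\,\mathcal XF\mathcal XF\ge{\rm Tr}\,\mathcal GF\mathcal GF\ge2{\rm Tr}\,F\mathcal GW\mathcal G-{\rm Tr}\,\mathcal GW\mathcal GW . \tag{14}$$

With $\sigma={\rm tr}X$ and $\sigma^2\le n$, the last trace is

$${\rm Tr}\,\mathcal GW\mathcal GW=A^2\frac{\sigma^2+1}2+2AB+B^2\sigma^2\le\frac{dA^2+f(a)^2}n . \tag{15}$$

Since $\mathcal G\mathbb 1=X$, we also have

$$\mathcal GW\mathcal G=A\,\Omega+\frac{f(a)}n|X\rangle\langle X|,\qquad\Omega=\mathcal G^2-\frac1n|X\rangle\langle X| .$$

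The Cauchy–Schwarz inequality for $X^{1/2}YX^{1/2}$ and $\mathbb 1$ shows that $\Omega\succeq0$. By (10), its moments are

$${\rm Tr}\,\Omega\le\frac dn,\qquad{\rm Tr}\,\Omega\Lambda=\frac dn x_0,\qquad{\rm Tr}\,\Omega\Lambda^2\le\frac dnx_0^2+T-T_0 .$$

The function $f$ lies above the parabola $q(x)=A+f'(x_0)(x-x_0)-\delta(x-x_0)^2$, whose constant term satisfies $q(0)\le f(0)=0$. Therefore

$${\rm Tr}\,\Omega F\ge{\rm Tr}\,\Omega\,q(\Lambda)\ge\frac dnA-\delta(T-T_0).$$

The analogous parabola at $a$ gives $X\cdot FX\ge f(a)-\delta z^2$. These two estimates, together with (14) and (15), prove (13).

**Step 4: the constants.** The choice $f(x)=x$, $\delta=0$ in (13) shows that $T\ge T_0$. For the function of Step 2, $-f''/2=2/g+2x/g^3$. We can thus take

$$\delta=\frac2{g_*}+\frac{0.32}{g_*^3},\qquad g_*^2=k-0.64 .$$

The product $\sqrt k\,\delta$ decreases with $k$ and is below $3.5$ at $k=1.36$. We have $f(x)\le\sqrt k\,x$ for $x\ge0$, and $x_0\le a/3$ for $n\ge4$. Hence

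$$2\delta f(x_0)\le\tfrac73a,\qquad 2\delta f(a)/n\le0.28 .$$

When (13) is inserted into (12), both $T-T_0$ and $z^2$ have non-negative coefficients. Dropping them leaves

$$X\cdot\beta X\ge a^2+\Big(2-\frac53a\Big)T_0-\frac4n(d\,x_0^3+a^3).$$

Since $(d\,x_0^3+a^3)/n=(n+8)a^3/(n+2)^2$, the right-hand side is $b_1a^2-b_2a^3$. This proves Bound 1.

### C. Bounds with gauge and Yukawa couplings

In any renormalizable theory, the two-loop RGE [12] can be sorted by powers of the quartic couplings:

$$\frac{dV}{d\tau}=\tfrac12\|V''\|^2+\kappa B_2+\kappa\left[\tfrac12V''\cdot KV''+V''\cdot R\right]+\phi\cdot\gamma\nabla V+U . \tag{16}$$

Here $V''$ is the Hessian, and the first two terms reproduce (5). The remaining objects depend only on the gauge and Yukawa couplings. They are an operator $K$ on symmetric matrices, a symmetric matrix $R(\phi)$ quadratic in the fields, a symmetric matrix $\gamma$, and a quartic polynomial $U(\phi)$.

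**Bound 2.** *Let $n\ge4$, $V\ge0$ and $|e|\le2\pi$. Suppose that $\kappa K\succeq-(\varepsilon-\eta)$ with $0<\eta\le\varepsilon\le\frac12$. Let $\tilde S$ be the scattering matrix of the polynomial $\tilde U=U-\kappa^2\|R\|^2/2\eta$. Then*

$$\frac{ds}{d\tau}\ge2(1-\varepsilon)b_1s^2-4\kappa b_2s^3+\min_{X\succeq0,\ \|X\|=1}\left[4s\,{\rm tr}\,\gamma X^2+X\cdot\tilde SX\right]. \tag{17}$$

To prove this, we use $\kappa V''\cdot R\ge-\frac\eta2\|V''\|^2-\kappa^2\|R\|^2/2\eta$ in (16). Pointwise in $\phi$,

$$\frac{dV}{d\tau}\ge\frac{1-\varepsilon}2\|V''\|^2+\kappa B_2+\phi\cdot\gamma\nabla V+\tilde U .$$

By (2) and (4), we may contract this inequality with a maximizer $X$. The first two terms correspond to $(1-\varepsilon)^3\beta\big(\Lambda/(1-\varepsilon)\big)$. The rescaled couplings have $|e|\le4\pi$, so Bound 1 applies and gives the first two terms of (17). The $\gamma$ term gives $4\,{\rm tr}[\gamma X(SX)]=4s\,{\rm tr}\,\gamma X^2$, because $ZX=0$. This proves Bound 2.

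Equation (17) involves only one scalar coupling, however many the model has. We evaluate it for $N$ doublets and any number of gauge singlets, with the gauge group and fermions of the SM. We keep only the top Yukawa coupling. It couples to one normalized combination $\Phi_t$ of the doublets, with strength $y$. Consider the range

$$N\le10,\qquad g_1^2\le0.3,\qquad g_2^2\le0.43,\qquad g_3^2\le1.5,\qquad y^2\le1.16 . \tag{18}$$

We show in the Appendix that in this range (17) implies

$$\frac{ds}{d\tau}\ge1.88\,b_1s^2-4\kappa b_2s^3-Gs-12.5\,y^2(3.1y^2-s)_+ , \tag{19}$$

where $G=9.11g_2^2+3g_1^2$ and $(x)_+=\max(x,0)$.

**Bound 3.** *Let the model be stable up to $\mu_{\rm Pl}$.*

*(a) If (18) holds at all scales, then $s(m_Z)\le3.4$.*

*(b) Consider the general 2HDM with*

$$g_1^2\le0.13,\qquad0.42\le g_2^2\le0.43,\qquad1.45\le g_3^2\le1.5,\qquad y^2\le1.155\qquad\text{at }m_Z. \tag{20}$$

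*Then $s(m_Z)\le2.4$, and all eigenvalues of $S(m_Z)$ lie in $[-2.4,4.0]$.*

The ranges (20) contain the measured gauge couplings. For $y=0.961/\sin\beta$, as in [2], the condition on $y$ holds for all $\tan\beta\ge2$.

In both proofs we use the following fact. If $ds/d\tau\ge cs^2-Gs$ with constant $c$ and $G$, then $s$ gets from $s_1>G/c$ to $2\pi$ within

$$\Delta\tau\le\frac1G\ln\frac{c-G/2\pi}{c-G/s_1}. \tag{21}$$

*Part (a).* For all $n\ge4$ and $s\le2\pi$, the right-hand side of (19) is at least $1.88s^2-4.82s-14.5(3.6-s)_+$. This exceeds $2.44$ on $[3.4,3.6]$. If $s(m_Z)>3.4$, then $s$ reaches $3.6$ before $\tau=0.082$. By (21) it reaches $2\pi$ within a further $0.150$ and keeps growing. This happens before $\tau_{\rm Pl}$, contrary to stability.

*Part (b).* For $n=8$ the first two terms of (19) are $3.008s^2-4.56\kappa s^3$. We show in the Appendix that (18) holds at all scales, and that $G\le\bar G$ and $y^2\le\bar y^2$, where

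$$\bar G=\frac{9.11}{2.325+5.72\tau}+\frac3{7.69-14.36\tau},\qquad\frac1{\bar y^2}=\frac{30}7r-3.421\,r^{1.1},\qquad r=1+21\tau . \tag{22}$$

Both $\bar G$ and $\bar y^2$ are convex in $\tau$. Insert them into the right-hand side of (19), and call its value at $s=2.18$ $h(\tau)$. That right-hand side increases with $s$ on $[2.18,2\pi]$. Hence $ds/d\tau\ge h(\tau)$ as long as $s\ge2.18$.

| $\tau$ | 0 | 0.01 | 0.02 | 0.04 | 0.06 | 0.08 |
|---|---|---|---|---|---|---|
| $\bar G\le$ | 4.309 | 4.222 | 4.140 | 3.989 | 3.854 | 3.733 |
| $\bar y^2\le$ | 1.157 | 1.035 | 0.949 | 0.837 | 0.771 | 0.732 |
| $h\ge$ | −15.8 | −8.6 | −4.1 | 0.9 | 3.5 | 5.0 |

*Table I. Values of the envelopes (22) and of $h$, rounded in the safe direction.*

The function $h$ is concave, so it lies above the linear interpolation of Table I. The integral of this interpolation from $0$ to $\tau$ never falls below $-0.2192$, and it equals $-0.0885$ at $\tau=0.08$. If $s(m_Z)>2.4$, then $s$ stays above $2.18$, and $s>2.31$ at $\tau=0.08$.

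For larger $\tau$ we have $\bar G\le3.74$. Moreover $\bar y^2\le0.732$ up to $\tau=0.16$, and $\bar y^2\le0.90$ up to $\tau_{\rm Pl}$. The Yukawa term in (19) therefore vanishes on $[0.08,0.16]$, where $s$ grows at a rate above $6.4$ and reaches $2.82>3.1\times0.90$. So this term remains absent, and $ds/d\tau\ge2.82s^2-3.74s$. By (21), $s$ exceeds $2\pi$ before $\tau=0.08+0.165<\tau_{\rm Pl}$, which is a contradiction. The range of eigenvalues follows from (3).

### D. Physical parameters

In this subsection we consider models with doublets only, at the scale $m_Z$. Let $\rho=\sum_a\Phi_a^\dagger\Phi_a$.

The $SU(2)$ orbit of a unit field vector $u$ is the unit sphere of a four-dimensional subspace. On that subspace $V=\frac12\lambda_u\rho^2$. Taking $X$ to be half the projector onto it gives $3\lambda_u\le s$. In all neutral and charged directions we thus have

$$0\le V\le\tfrac12\bar\lambda\rho^2,\qquad\bar\lambda=s/3 . \tag{23}$$

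Bound 3 gives $\bar\lambda\le0.8$ in case (b) and $\bar\lambda\le1.14$ in case (a).

In the 2HDM, averaging (23) over $\Phi_2\to-\Phi_2$ removes $\lambda_6$ and $\lambda_7$. The three numbers $\lambda_3$ and $\lambda_3+\lambda_4\pm|\lambda_5|$ then lie in

$$\left[-\sqrt{\lambda_1\lambda_2},\ \bar\lambda+\sqrt{(\bar\lambda-\lambda_1)(\bar\lambda-\lambda_2)}\right],$$

an interval of length at most $2\bar\lambda$. In case (b), and in every basis, we obtain

$$\lambda_1,\ \lambda_2,\ |\lambda_5|\le0.8,\qquad-0.8\le\lambda_3\le1.6,\qquad|\lambda_4|+|\lambda_5|\le1.6 .$$

If $CP$ is conserved, the Higgs basis version of the last bound gives $|m_A^2-m_{H^+}^2|\le0.8v^2$ at tree level.

The bound (23) also limits the mixing for any $N$. Let $u$ be the direction of the neutral vacuum, and let $w\perp u$ be a unit vector. Along $u\cos\theta+w\sin\theta$, the coupling defined above is a trigonometric polynomial of degree at most 4 with values in $[0,\bar\lambda]$. By Bernstein's inequality, its derivative $\frac43\lambda_{ijkl}u_iu_ju_kw_l$ at $\theta=0$ is at most $2\bar\lambda$ in magnitude.

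At the minimum, the tree-level mass matrix obeys $(M^2u)_l=\frac{v^2}3\lambda_{ijkl}u_iu_ju_k$. The part of $M^2u$ orthogonal to $u$ therefore has norm at most $\bar\lambda v^2/2$. Let $c_i$ be the components of $u$ along the mass eigenstates, which are their $WW$ couplings in SM units. Then

$$\sum_{i<j}c_i^2c_j^2\,(m_i^2-m_j^2)^2\le\tfrac14\bar\lambda^2v^4 . \tag{24}$$

For the $CP$ conserving 2HDM in case (b), this reads $|\sin2(\beta-\alpha)|\le0.8v^2/(m_H^2-m_h^2)$.

## V. The hierarchy problem

In the alignment limit of the 2HDM, the one-loop quadratic divergence of $m_h^2$ [2,13] is proportional to

$$f_0=3\lambda_1+2\lambda_3+\lambda_4+\tfrac34g_1^2+\tfrac94g_2^2-6(Y_t^{\rm SM})^2 ,$$

with the couplings taken in the Higgs basis. On the span of the normalized projectors onto the two doublets, $S$ has the diagonal entries $3\lambda_1$, $3\lambda_2$ and the off-diagonal entry $b=2\lambda_3+\lambda_4$.

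If $b\ge0$, the leading eigenvector of this $2\times2$ matrix can be chosen positive semidefinite, so $b^2\le s(s-3\lambda_1)$. For either sign of $b$ it follows that $3\lambda_1+b\le5s/4$. With Bound 3(b) and $Y_t^{\rm SM}=0.961$ we get $f_0(m_Z)<-1.4$. Under these assumptions, no aligned 2HDM which is stable up to the Planck scale satisfies the one-loop Veltman condition at $m_Z$.

## VI. Conclusions

We have shown that the $O(n)$ model is the slowest running stable scalar theory at two loops, when the running is measured by $s$. This determines the maximal $s$ exactly for every $n\ge4$ and every cut-off, and bounds all $S$-matrix eigenvalues uniformly in the number of fields. With gauge and Yukawa couplings, a single differential inequality constrains any renormalizable scalar sector at NLO. The smallness of the couplings found in [2] is therefore not tied to the $Z_2$ symmetry, to $CP$ conservation or to the number of doublets.

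The numbers in Bound 3 are not claimed to be optimal. They neglect the bottom and $\tau$ Yukawa couplings, although Bound 2 allows for them. Inside the $Z_2$ symmetric 2HDM, the fits of [2] give narrower ranges for $\lambda_{1,3,4,5}$ than we do. Our limit of $4.0$ on the largest eigenvalue is also weaker than the value $2.5$ quoted there. That value cannot hold over the whole quoted range $\lambda_2\le1.06$, however, since one eigenvalue is always at least $3\lambda_2$. It remains open whether the flow allows the factor in (3) to be reduced.

## Appendix

**RGE for $N$ doublets.** We specialize the general two-loop expressions of [12] to the model of Section IV C. For $N=2$ the result reduces to the quartic RGE in the Appendix of [2] with $Y_b=Y_\tau=0$.

Let $D$ and $P$ project onto all doublets and onto $\Phi_t$, respectively. Let $\theta^A$ be the Hermitian gauge generators including the couplings, and define

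$$\Theta^{AB}=\{\theta^A,\theta^B\},\qquad C=\tfrac14(3g_2^2+g_1^2),\qquad Q_0=3g_2^4+g_1^4,\qquad\vec J=\sum_a\Phi_a^\dagger\vec\sigma\Phi_a .$$

The quantities $\rho_t$ and $\vec J_t$ contain only $\Phi_t$. The real vectors $\phi_t$ and $\tilde\phi_t$ represent $\Phi_t$ and $i\Phi_t$. With $E=CD-3y^2P$,

$$K=E\otimes1+1\otimes E-6\,\theta^A\otimes\theta^A ,$$

$$R=R_g+R_y,\qquad R_y=3y^4(\phi_t\phi_t^T-\tilde\phi_t\tilde\phi_t^T),$$

$$R_g=\sum_{A,B}\left[\tfrac54(\phi\cdot\Theta^{AB}\phi)\,\Theta^{AB}+\tfrac14(\Theta^{AB}\phi)(\Theta^{AB}\phi)^T\right],$$

$$
\begin{aligned}
4\gamma={}&D\Big\{-12C+\kappa\big[(\tfrac{11}4N-40)g_2^4+(\tfrac{11}{12}N+\tfrac{50}3)g_1^4+6C^2\big]\Big\}\\
&+Py^2\Big\{12+\kappa\big[80g_3^2+\tfrac{45}2g_2^2+\tfrac{85}6g_1^2-27y^2\big]\Big\},
\end{aligned}
$$

$$
\begin{aligned}
U={}&\tfrac38Q_0\rho^2+\tfrac34g_1^2g_2^2\vec J^{\,2}-6y^4\rho_t^2+\kappa\Big[\tfrac12\alpha_1\rho^2+\tfrac12\alpha_2\vec J^{\,2}-y^2(\tfrac{19}4g_1^4+\tfrac94g_2^4)\rho\rho_t\\
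&+\tfrac{21}2y^2g_1^2g_2^2\,\vec J\cdot\vec J_t+y^4(30y^2-32g_3^2-\tfrac83g_1^2)\rho_t^2\Big],
\end{aligned}
$$

where

$$\alpha_1=\tfrac{291}8g_2^6-\tfrac{45}8g_1^2g_2^2(g_1^2+g_2^2)-\tfrac{131}8g_1^6-\tfrac7{12}(N-2)(3g_2^6+g_1^6),$$

$$\alpha_2=-g_1^2g_2^2\left[\tfrac{73}4g_1^2+7g_2^2+\tfrac7{12}(N-2)(g_1^2+g_2^2)\right].$$

**Derivation of (19).** We work in the range (18).

*The operator $K$.* On pairs of doublets $\theta^A\otimes\theta^A\preceq\frac14(g_1^2+g_2^2)$, and it vanishes on all other pairs. Hence $\kappa K\succeq-\kappa(g_1^2+6y^2)\succeq-0.046$. We take $\eta=0.014$ and $\varepsilon=0.06$, so that

$$\tilde U\ge U-0.00287\,(\|R_g\|^2+\|R_y\|^2).$$

*The matrix $R$.* The squared operator norms of the $\Theta^{AB}$ add up to $Q/4$, where $Q=Q_0+6g_1^2g_2^2$. We have $g_1^2g_2^2\le Q_0/\sqrt{12}$, so $Q\le2.74\,Q_0$, and also $Q\le1.42$. Then

$$\|R_g\|\le(\tfrac54\sqrt N+\tfrac18)\,Q\rho,\qquad0.00287\|R_g\|^2\le0.19\,Q_0\rho^2,\qquad\|R_y\|^2=72y^8\rho_t^2 .$$

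*The polynomial $\tilde U$.* The $\alpha_2$ term is outweighed by $\frac34g_1^2g_2^2\vec J^{\,2}$. The $\alpha_1$ term is at least $-0.03\,Q_0\rho^2$. Using $|\vec J\cdot\vec J_t|\le\rho\rho_t\le\rho^2$, the two terms linear in $y^2$ are together at least $-0.06\,Q_0\rho^2$. Since $0.19+0.03+0.06<\frac38$, only the $\rho_t^2$ terms can make $\tilde U$ negative. With $\nu=\frac{16}3\kappa g_3^2\le0.0507$,

$$\tilde U\ge-6y^4\rho_t^2\left[1+\nu+\tfrac49\kappa g_1^2-5\kappa y^2+0.0345y^4\right]\ge-6\times1.011\,(1+\nu)\,y^4\rho_t^2 .$$

*The matrix $\gamma$.* The explicit expression gives $4\gamma\succeq-G+12\times0.983\,(1+\nu)\,y^2P$.

*The minimum in (17).* Let $p={\rm tr}PX^2\in[0,1]$ and $X_t=PXP$, which has rank at most 4. For the potential $\frac12\rho_t^2$, the amplitude (2) is $\frac12({\rm tr}X_t)^2+{\rm tr}X_t^2\le3p$. The bracket in (17) is therefore at least

$$-Gs+12(1+\nu)\,y^2p\,(0.983s-3.033y^2)\ \ge\ -Gs-12.5\,y^2(3.1y^2-s)_+ .$$

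This proves (19).

**Derivation of (22).** We use the two-loop gauge and top RGE of the 2HDM [2]. As long as (18) holds, they give

$$\frac{dg_1^{-2}}{d\tau}\ge-14.36,\qquad5.72\le\frac{dg_2^{-2}}{d\tau}\le6.03,\qquad0<\frac{dg_3^{-2}}{d\tau}\le14.53 .$$

Together with (20) this implies $G\le\bar G$, $g_1^2<0.25$, $g_2^2>0.25$ and $16g_3^2\ge23.1/r$.

Let $\Gamma_t$ be the diagonal element of $\Gamma$ along a unit vector in $\Phi_t$, and let $\lambda_t\ge0$ be the quartic coupling in that direction. Then

$$
\begin{aligned}
\frac{d\ln y^2}{d\tau}={}&9y^2-16g_3^2-\tfrac92g_2^2-\tfrac{17}6g_1^2\\
&+2\kappa\Big[\tfrac{1267}{216}g_1^4+g_3^2(\tfrac{19}9g_1^2+9g_2^2+36y^2-108g_3^2)+y^2(\tfrac{131}{16}g_1^2+\tfrac{225}{16}g_2^2)+\frac{\Gamma_t}{12\kappa^2}\\
&\qquad\quad-\tfrac34g_1^2g_2^2-\tfrac{21}4g_2^4-12y^4-6y^2\lambda_t\Big].
\end{aligned}
$$

The unitarity constraint gives $\Gamma_t/\kappa^2\le(4\pi)^2(n+1)/2=72\pi^2$. The first four terms in the square bracket are then at most $0.6$, $5$, $9.9$ and $59.3$, and the others are not positive. The two-loop contribution is thus below $0.95$, which is less than $\frac92g_2^2$. It follows that

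$$\frac{dy^{-2}}{d\tau}\ge-9+\frac{23.1}r\,y^{-2}.$$

The function $1/\bar y^2$ in (22) solves this with equality and starts below $1/1.155$. Hence $y^2\le\bar y^2$.

By convexity, $\bar y^2\le1.157$ up to $\tau_{\rm Pl}$. Since $g_2$ and $g_3$ decrease and $g_1^2<0.25$, the couplings never leave the range (18). The estimates therefore hold at all scales.
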